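\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\sfw}{\mathsf{w}}
\newcommand{\sfb}{\mathsf{b}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Cluster modular groups of generalized $q$-Painlev\'e VI quivers and of all dimer quivers of higher genus}
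\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Okubo and Suzuki realized an extended affine Weyl group of type $(A_{2n+1}+A_1+A_1)^{(1)}$ by mutations and permutations of a quiver on a torus.
We prove that for $n\geq2$ it is the whole cluster modular group of that quiver.
More generally, we determine the cluster modular group, with no restriction on the mutations, for every minimal bipartite graph on a torus whose Newton polygon has at least two interior lattice points.
It is the semi-direct product of an explicit group of translations and an explicit finite group.
We also decide when two such quivers are mutation equivalent.
\end{abstract}

\section{Introduction}\label{Sec:Intro}

In Sakai's theory \cite{Sak}, a second order discrete Painlev\'e equation is a translation in an extended affine Weyl group.
That group is intrinsic, since it consists of all Cremona isometries of a rational surface.
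Many birational representations of affine Weyl groups are known in higher order as well.
They are usually given by generators, and it is not clear whether the generators exhaust the symmetry.

Cluster algebras give this question a precise form.
Let $Q$ be a quiver with vertex set $I$ and skew-symmetric matrix $\Lambda=(\lambda_{ij})$, and let $X=(\C^*)^I$ have coordinates $y_i$.
The mutation $\mu_k$ changes $Q$ by the usual rule \cite{FZ} and the coordinates by
\[
	y_k'=y_k^{-1},\qquad y_i'=y_i\,y_k^{[\lambda_{ki}]_+}(1+y_k)^{-\lambda_{ki}}\quad(i\neq k),
\]
where $[a]_+=\max(a,0)$.
A \emph{cluster transformation} $Q\to Q'$ is a sequence of mutations and relabelings of vertices which takes $Q$ to $Q'$.
We regard it as a birational map $X\dashrightarrow X'$.
The cluster transformations $Q\to Q$ form the \emph{cluster modular group} $\cG(Q)$.

Okubo and Suzuki \cite{OS} studied a quiver $Q_n$ with $4n+4$ vertices.
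They found in $\cG(Q_n)$ an extended affine Weyl group of type $(A_{2n+1}+A_1+A_1)^{(1)}$, from which they derived the $q$-Garnier system and two other generalizations of the $q$-Painlev\'e VI equation.
Reflections attached to cycles in more general quivers are studied in \cite{ILP,MOT}, and a Lax form for type $(A_{mn-1}+A_{m-1}+A_{m-1})^{(1)}$ is given in \cite{Suz}.

The quiver $Q_n$ is one of the dimer quivers of Goncharov and Kenyon \cite{GK}, which are attached to convex lattice polygons $N$.
For these, George and Inchiostro \cite{GI} determined the group generated by mutations at quadrilateral faces, as conjectured in \cite{FM}.
George and Ramassamy \cite{GR} determined the larger group obtained by allowing geometric $R$-matrices too.
Their theorem is the closest earlier result known to us, and we use it.
All these works concern mutation sequences of a prescribed shape.
A general mutation leaves the class of graphs on a torus, so they give only subgroups of $\cG(Q)$.

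In this article we determine $\cG(Q)$ itself whenever $N$ has $g\geq2$ interior lattice points.
After a normalization of $N$ which does not affect the mutation class, we prove
\[
	\cG(Q)\cong\cT\rtimes W,
\]
up to an explicit quotient by a group of order two for one family of polygons (Theorem \ref{Thm:Main}).
Here $\cT$ is an abelian group of rank $\#(\partial N\cap\Z^2)-3$.
The finite group $W$ is built from one symmetric group for each side of $N$ and from the symmetries of $N$.
We also show that the mutation class of $Q$ determines the normalized polygon.
In particular, the group of Okubo and Suzuki equals $\cG(Q_n)$ for all $n\geq2$ (Theorem \ref{Thm:OS}).

The proof uses the autonomous case $q=\prod_iy_i=1$, where $X$ is fibered in Jacobians of spectral curves.
By the Laurent phenomenon, every cluster variable specializes to a holomorphic theta function on them.
This forces an arbitrary element of $\cG(Q)$ to preserve $q$, the fibration and the polarization.
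The Torelli theorem then identifies its restriction to $q=1$, and positivity shows that the restriction determines the element.

\begin{rem}
The condition $g\geq2$ is necessary: $\cG(Q_1)$ contains an affine Weyl group of type $D_5^{(1)}$.
The case $g=1$ is that of the $q$-Painlev\'e equations.
It is the subject of \cite{BGM,Miz,Rev} and is not treated here.
For $g=0$ the quiver has no arrows.
\end{rem}

\begin{rem}
The product of the coordinates is not preserved by every single mutation.
A mutation at a vertex $k$ with $m$ incoming and $m$ outgoing arrows multiplies it by $y_k^{m-2}$.
So even the invariance of $q$ under $\cG(Q)$ needs a proof.
\end{rem}

Section \ref{Sec:Dimer} collects the facts on dimer quivers that we use.
The main theorem is stated in Section \ref{Sec:Main} and applied to $Q_n$ in Section \ref{Sec:PVI}.
Its proof occupies Sections \ref{Sec:Theta} and \ref{Sec:Proof}.
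Two auxiliary statements, on graphs and on curves, are proved in the appendices.

\section{Dimer quivers and spectral data}\label{Sec:Dimer}

Let $\Gamma$ be a bipartite graph on the oriented torus $\R^2/\Z^2$ whose faces are discs.
A \emph{zigzag path} turns maximally right at black vertices and maximally left at white ones.
We assume that $\Gamma$ is \emph{minimal}: the lifts of the zigzag paths to $\R^2$ are infinite, have no self-intersections, and no two of them meet twice in the same order.
Let $Z$ be the set of zigzag paths.
The classes $[\alpha]\in\Z^2$ $(\alpha\in Z)$ are the primitive edge vectors, taken counterclockwise, of a convex lattice polygon $N$.
Throughout, the number $g$ of interior lattice points of $N$ is at least $2$.

Let $I$ be the set of faces.
For $k\in I$, let $\sfw_1,\sfb_1,\ldots,\sfw_m,\sfb_m$ be its white and black vertices in counterclockwise order.
We define $\lambda_{jk}$ as the number of edges $\sfw_i\sfb_i$ with $j$ on the other side, minus the number of such edges $\sfb_i\sfw_{i+1}$.
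This gives the quiver $Q=Q_\Gamma$.
Edge weights give face weights
\[
	y_k=\prod_{i=1}^m\frac{\wt(\sfb_i\sfw_{i+1})}{\wt(\sfw_i\sfb_i)},
\]
which fill the hypersurface $X_1=\{q=1\}\subset X$.
We write $q=y^\delta$ with $\delta=(1,\ldots,1)$, and note that $\Lambda\delta=0$.
Cluster transformations preserve the Poisson bracket $\{y_j,y_k\}=\lambda_{jk}y_jy_k$.

\begin{fact}[\cite{GK}]\label{Fact:GK}
Every $N$ comes from a minimal graph.
Two minimal graphs with the same polygon are related by \emph{elementary moves}: spider moves, which are mutations at quadrilateral faces, and contractions or insertions of bivalent vertices, which do not change the quiver.
Moreover $|I|=2g+|Z|-2$ and $\operatorname{rank}\Lambda=2g$.
\end{fact}

Let $\Z^Z_0\subset\Z^Z$ consist of the elements with coefficient sum $0$, and put
\[
	M=\Bigl\{\sum_{\alpha\in Z}\det(\gamma,[\alpha])\,\alpha\Bigm|\gamma\in\Z^2\Bigr\},\qquad \cT=\Z^Z_0/M.
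\]
For a face $k$ as above, let $\alpha_i$ and $\beta_i$ be the zigzag paths which run along its corners at $\sfw_i$ and $\sfb_i$.
The \emph{discrete Abel map} $d:I\to\cT$ of \cite{Fo} vanishes at a base face and increases by $\beta_{i'}-\alpha_i$ when we leave $k$ through an edge with ends $\sfw_i,\sfb_{i'}$.
It satisfies $\sum_j\lambda_{jk}\,d(j)=0$.

Write $\chi^a=s^{a_1}w^{a_2}$.
A general Laurent polynomial $P=\sum_aP_a\chi^a$ with Newton polygon $N$ defines a curve in $(\C^*)^2$, whose smooth completion $C$ has genus $g$.
A \emph{marking} is a bijection $\nu$ from $Z$ to the points at infinity which sends each $\alpha$ to a point belonging to its side of $N$.
The divisors of the monomials are the elements of $\nu(M)$.
The numbers $t_\alpha=\chi^{[\alpha]}(\nu(\alpha))$ are the roots of the side polynomials of $P$.
They are subject only to $\prod_\alpha t_\alpha=(-1)^{|Z|}$, and they determine the boundary coefficients up to a common factor.
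Thus a marked curve is given by $t=(t_\alpha)$ and by the vector $H\in\C^g$ of interior coefficients.

Let $\cB$ be the birational quotient of the space of pairs $(t,H)$ by $(\C^*)^2$.
A monomial is determined by its divisor up to a constant.
So the general points of $\cB$ are isomorphism classes of pairs $(C,\nu)$, and these pairs have no automorphisms.
Let $\cM$ be the space of triples $(C,\nu,L)$ with $L\in J=\Pic^{g-1}(C)$.

Let $\Theta\subset J$ be the theta divisor, $\theta$ the Riemann theta function and $E$ the prime form.
We identify $J$ with a quotient of $\C^g$ so that $\Theta=\{\theta=0\}$ and $L\mapsto K_C-L$ is $z\mapsto-z$.
Put $\kappa_z(\alpha,\beta)=\theta(z+\beta-\alpha)/E(\alpha,\beta)$, where zigzag paths stand for their images under $\nu$.

\begin{fact}[\cite{GK,Fo}; see also \cite{GGK}]\label{Fact:Fock}
There is a birational map $X_1\dashrightarrow\cM$, the spectral transform, with the following properties.
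\begin{enumerate}
\item Up to a sign depending only on $a$, the coefficient $P_a$ is the sum of the weights of the perfect matchings in the homology class $a$.
\item The general symplectic leaves of $X_1$ are the loci where $t$ is constant modulo $(\C^*)^2$.
The general fibers of $X_1\dashrightarrow\cB$ are Lagrangian in the leaves.
\item The inverse map is given by
\begin{equation}\label{Eq:Fock}
	y_k=-\prod_{i=1}^m\frac{\kappa_z(\alpha_i,\beta_i)}{\kappa_z(\alpha_{i+1},\beta_i)},\qquad z=L+\nu(d(k)).
\end{equation}
\item An elementary move preserves $(C,\nu)$, and preserves $L+\nu(d(j))$ for each face $j$ which is not mutated.
\end{enumerate}
\end{fact}

For $\tau\in\cT$ put $\Theta[\tau]=\Theta-\nu(\tau)$, and let $\Theta_j=\Theta[d(j)]$.
These are prime divisors.
No face is adjacent to itself, and $\Theta_j\neq\Theta_k$ for adjacent faces, because distinct points of $C$ are not linearly equivalent.
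When $\theta(z)=0$, Fay's trisecant identity \cite{Fay} shows that $\kappa_z(\alpha,\beta)$ is a function of $\alpha$ times a function of $\beta$.
Hence \eqref{Eq:Fock} gives, on $J$,
\begin{equation}\label{Eq:Div}
	\dv y_k=\sum_j\lambda_{jk}\,\Theta_j,\qquad y_k|_{\Theta_k}=-1.
\end{equation}

The curve $C$ is hyperelliptic exactly when the interior lattice points of $N$ are collinear.
Then we call $N$ \emph{hyperelliptic}, and we can choose coordinates so that $N\subset\R\times[-1,1]$ \cite{Koe}.
Let $r_+,r_-\geq0$ be the lengths of its top and bottom sides.
We define $N^\flat$ by replacing each edge vector $(-1,0)$ with $(1,0)$, and each edge vector $(a,b)$ with $b>0$ with $(a-r_+b,b)$.
Its top is a vertex and its bottom has length $r_++r_-$.
For non-hyperelliptic $N$ we put $N^\flat=N$.
We call $N$ \emph{reduced} if $N=N^\flat$.

\begin{lem}\label{Lem:Flat}
The dimer quivers of $N$ and $N^\flat$ are mutation equivalent.
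\end{lem}

This is an instance of the mutation along zigzag paths of length four considered in \cite{HN,BGMS}.
We give a direct proof in Appendix \ref{App:Flat}.
From now on we assume, without loss of generality, that $N$ is reduced.

If $N$ is hyperelliptic, we place the top vertex at $(0,1)$ and the interior points at $(1,0),\ldots,(g,0)$.
Then
\begin{equation}\label{Eq:Hyp}
	P=w+h(s)+\frac{p(s)}{w},\qquad h=\sum_{i=0}^{g+1}h_is^i,\qquad p=p_0\,s^e\prod_{i=1}^r(s-a_i).
\end{equation}
Here $H=(h_1,\ldots,h_g)$, while $h_0,h_{g+1}$ and $p$ depend only on $t$.
The set $\nu(Z)$ consists of all points over $s=0,\infty$ and of the $r$ points $(s,w)=(a_i,0)$.
We denote the hyperelliptic involution by a bar, so that $\bar w=p/w$.

\begin{prop}\label{Prop:Curve}
Let $(C,\nu)$ be the generic marked curve over $\K=\C(\cB)$.
\begin{enumerate}
\item For $D\in\Z^Z$, the divisor $\nu(D)$ is principal if and only if $D\in M$.
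\item The set $C(\K)$ of rational points is $\nu(Z)$ if $N$ is not hyperelliptic, and $\nu(Z)\cup\overline{\nu(Z)}$ if it is.
\end{enumerate}
\end{prop}

The proof is in Appendix \ref{App:Curve}.
Statements like (1) also underlie \cite{GI,GR}.
Since $\Z^Z$ is countable, (1) holds for a very general complex marked curve as well.

\section{Birational representation of the cluster modular group}\label{Sec:Main}

Let $W$ be the group of permutations $\sigma$ of $Z$ for which there is $A_\sigma\in GL_2(\Z)$ with
\[
	[\sigma\alpha]=A_\sigma[\alpha]\qquad(\alpha\in Z).
\]
These are exactly the permutations preserving $M$.
The subgroup $W_0=\{A_\sigma=1\}$ is the product of the symmetric groups $\mathfrak S_l$, where $l$ runs over the lattice lengths of the sides of $N$.
The map $\sigma\mapsto\det(A_\sigma)A_\sigma$ identifies $W/W_0$ with the group $\Aut(N)\subset GL_2(\Z)$ of matrices preserving $N$ up to translation.

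Put $\iota_{1}(L)=L$ and $\iota_{-1}(L)=K_C-L$.
For $\tau\in\cT$, $\sigma\in W$ and $\epsilon=\pm1$ we define a birational transformation of $\cM$, and hence of $X_1$, by
\begin{equation}\label{Eq:Action}
	[\tau,\sigma,\epsilon]:(C,\nu,L)\longmapsto\bigl(C,\ \nu\circ\sigma^{-1},\ \iota_\epsilon(L+\nu(\tau))\bigr).
\end{equation}
The maps $[\tau,\sigma,\det A_\sigma]$ give an action of $\cT\rtimes W$, where $\sigma$ acts on $\cT$ by $\det(A_\sigma)\,\sigma$.

Suppose that two distinct parallel zigzag paths $\alpha,\beta$ bound a cyclic chain of hexagons $k_1,\ldots,k_m$.
The \emph{cycle reflection}
\[
	\mu_{k_1}\cdots\mu_{k_{m-1}}\,(k_{m-1},k_m)\,\mu_{k_{m-1}}\cdots\mu_{k_1}
\]
belongs to $\cG(Q)$, does not depend on the numbering of the chain, and acts on face weights as the geometric $R$-matrix; see \cite{ILP}, \cite[\S3]{MOT} and \cite[\S2]{BGMS}.

\begin{fact}[{\cite[\S\S4--6]{GR}}]\label{Fact:GR}
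A cycle reflection exchanges $\nu(\alpha)$ and $\nu(\beta)$.
It preserves $C$, and it preserves $L+\nu(d(j))$ for the faces $j$ outside the chain.
The sequences of elementary moves and cycle reflections from $\Gamma$ to itself induce on $X_1$ exactly the maps $[\tau,\sigma,1]$ with $\tau\in\cT$ and $\sigma\in W_0$.
\end{fact}

In \cite{GR} the group $\cT\rtimes W_0$ is written in terms of extended affine symmetric groups.
We first add the symmetries of the polygon.

\begin{prop}\label{Prop:Lower}
If $\epsilon=\det A_\sigma$, then $[\tau,\sigma,\epsilon]$ is the restriction of an element of $\cG(Q)$ to $X_1$.
Otherwise it reverses the sign of the Poisson bracket.
\end{prop}

\begin{proof}
For $A\in GL_2(\Z)$, let $\Gamma^{A,\epsilon}$ be the image of $\Gamma$ under the linear map $\epsilon\det(A)A$, with the colors exchanged if $\epsilon=-1$.
Reversing the orientation of the torus and exchanging the colors each reverse the quiver and all zigzag paths.
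The first keeps $d$ and the second changes its sign.
So $\Gamma^{A,\epsilon}$ is minimal with zigzag classes $A[\alpha]$.
Its quiver is $Q$ if $\epsilon\det A=1$, and the opposite quiver otherwise.
By \eqref{Eq:Fock} and $\kappa_{-z}(\beta,\alpha)=-\kappa_z(\alpha,\beta)$, the point $(C,\nu,\iota_\epsilon L)$ has face weights $y_k^{\epsilon\det A}$ on this graph.

For $A=A_\sigma$ the polygon is again $N$, and we return to $\Gamma$ by elementary moves.
By Fact \ref{Fact:Fock}(4), the composite map is $[\tau',\sigma',\epsilon]$ for some $\tau',\sigma'$ with $A_{\sigma'}=A_\sigma$.
It is a cluster transformation if $\epsilon\det A=1$.
Otherwise it reverses the bracket, as does the map $y\mapsto y^{-1}$ to the torus of the opposite quiver.
Composing with a map from Fact \ref{Fact:GR}, we obtain any $\tau$ and $\sigma$.
\end{proof}

We call $N$ \emph{exceptional} if it is hyperelliptic and $r=0$ in \eqref{Eq:Hyp}.
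Then the hyperelliptic involution preserves $\nu(Z)$ and induces an element $\sigma_*\in W$ with $\det A_{\sigma_*}=-1$.

\begin{thm}\label{Thm:Main}
Let $\Gamma,\Gamma'$ be minimal graphs with reduced polygons $N,N'$, each having at least two interior lattice points.
\begin{enumerate}
\item Every element of $\cG(Q_\Gamma)$ preserves $q$ and is determined by its restriction to $X_1$.
The restrictions are exactly the maps $[\tau,\sigma,\det A_\sigma]$, and
\[
	\cG(Q_\Gamma)\cong\begin{cases}\cT\rtimes W&\text{if $N$ is not exceptional},\\[2pt]
	\cT\rtimes\bigl(W/\langle\sigma_*\rangle\bigr)&\text{if $N$ is exceptional}.\end{cases}
\]
\item The quivers $Q_\Gamma$ and $Q_{\Gamma'}$ are mutation equivalent if and only if $N$ and $N'$ are equivalent under $GL_2(\Z)\ltimes\Z^2$.
\end{enumerate}
\end{thm}

The theorem is proved in Section \ref{Sec:Proof}.
With Lemma \ref{Lem:Flat}, it covers every convex lattice polygon with $g\geq2$.

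\begin{rem}
In particular $\cG(Q)$ has an abelian subgroup of finite index and of rank $|Z|-3$.
Every discrete dynamical system defined by mutations of $Q$ has an iterate in $\cT$.
At $q=1$ this iterate is a translation on the Jacobians of the spectral curves.
\end{rem}

\section{Generalized $q$-Painlev\'e VI systems}\label{Sec:PVI}

A lattice triangle is reduced in suitable coordinates, and it is the polygon of a honeycomb graph.
The faces of this graph form a finite abelian group.
The arrows of the quiver are the translations by three elements with sum zero, after cancellation of $2$-cycles.
A side of length $l\geq2$ cuts the torus into $l$ cyclic chains of hexagons.

\begin{cor}\label{Cor:Triangle}
Let $N$ be a triangle with $g\geq2$ and side lengths $l_1,l_2,l_3$, and let $\Gamma$ be its honeycomb graph.
The cycle reflections generate a normal subgroup of finite index of $\cG(Q)$, isomorphic to $W(A^{(1)}_{l_1-1})\times W(A^{(1)}_{l_2-1})\times W(A^{(1)}_{l_3-1})$, where $W(A_0^{(1)})=1$.
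Together with the permutations induced by symmetries of the honeycomb, they generate $\cG(Q)$.
\end{cor}

\begin{proof}
By Fact \ref{Fact:GR}, the reflection of the chain between $\alpha$ and $\beta$ is $[\tau,(\alpha\,\beta),1]$.
Here $\tau=\pm(\alpha-\beta)$ if the chain contains the base face, and $\tau=0$ otherwise.
So the reflections generate $\cT_0\rtimes W_0$, where $\cT_0$ is generated by the differences of parallel zigzag paths.
Elements of $M$ are constant on each side, so $\cT_0$ is the direct sum of the root lattices of types $A_{l_i-1}$.
Thus $\cT_0\rtimes W_0$ is the stated product.
It is normal with finite quotient $(\cT/\cT_0)\rtimes\Aut(N)$, and it does not contain $\sigma_*$.

A translation of the honeycomb moving the base face to $j$ has image $\pm d(j)$ in $\cT/\cT_0$.
These elements generate, as we note in the proof of Lemma \ref{Lem:Kernel} below.
For $A=A_\sigma$, the graph $\Gamma^{A,\det A}$ is again the honeycomb, so each element of $\Aut(N)$ is induced by a symmetry.
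Now apply Theorem \ref{Thm:Main}.
\end{proof}

The triangle with vertices $(0,0),(a,0),(0,b)$ gives type $(A_{a-1}+A_{b-1}+A_{\gcd(a,b)-1})^{(1)}$, which includes the type considered in \cite{Suz}.

We turn to the quiver $Q_n$ of \cite{OS}.
We relabel its vertices $2a+1$, $2a+2$, $2a+2n+3$, $2a+2n+4$ $(0\leq a\leq n)$ as
\[
	(2a,0),\quad(2a,1),\quad(2a+1,1),\quad(2a+1,0)\ \in\ \Z_{2n+2}\times\Z_2.
\]
The arrows are then the translations by $(1,0)$ and $(-1,1)$.
Adding the arrows $(0,1)$, which cancel in pairs, we recognize the honeycomb quiver of the triangle with vertices $(0,\pm1)$ and $(2n+2,-1)$.
It has $g=n$ and is not exceptional.

The generators $r_i$, $s_k$, $s'_k$ of \cite{OS} are the cycle reflections along the orbits of $(0,1)$, $(1,0)$, $(-1,1)$ respectively.
The permutations $\pi,\pi'$ of \cite{OS} are the translations by $(1,1)$ and $(1,0)$, and $\rho$ is $(j,i)\mapsto(-j,i+j+1)$.
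So $\pi,\pi'$ generate the translations of the honeycomb, and $\rho$ induces the generator of $\Aut(N)\cong\Z_2$.
The semi-direct product structure of the group they all generate is given in \cite{OS}.
Corollary \ref{Cor:Triangle} yields the following.

\begin{thm}\label{Thm:OS}
For every $n\geq2$ we have
\[
	\cG(Q_n)=\langle r_0,\ldots,r_{2n+1},s_0,s_1,s_0',s_1'\rangle\rtimes\langle\pi,\pi',\rho\rangle
	\cong\Z^{2n+3}\rtimes\bigl((\mathfrak S_{2n+2}\times\mathfrak S_2\times\mathfrak S_2)\rtimes\Z_2\bigr).
\]
\end{thm}

Here $\cT$ is torsion free because the classes $[\alpha]$ generate $\Z^2$.
Hence the class of generalized $q$-Painlev\'e VI systems in \cite{OS} is complete: every system defined by mutations of $Q_n$ has an iterate in their lattice of translations.

\section{Mutations and theta divisors}\label{Sec:Theta}

Let $\phi:Q\to Q'$ be any cluster transformation, where $Q=Q_\Gamma$.
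For the moment $Q'$ need not be a dimer quiver.
We take initial cluster variables $x_i$ with principal coefficients $u_k$, and put $\hat y_k=u_k\prod_ix_i^{\lambda_{ik}}$.
Let $x'_j$ be the cluster variables of the final seed.
By \cite{FZ,NZ} there are polynomials $F_j$ and integer matrices $\sfG=(g_{ij})$, $\sfC=(c_{ik})$ such that
\begin{equation}\label{Eq:FZ}
	x'_j=F_j(\hat y)\prod_ix_i^{g_{ij}},\qquad
	\phi^*y'_k=\prod_iy_i^{c_{ik}}\prod_jF_j(y)^{\lambda'_{jk}},\qquad
	\sfG\Lambda'=\Lambda\sfC,\qquad \sfG^T\sfC=1.
\end{equation}
Each $F_j$ has non-negative integer coefficients \cite{LS} and constant term $1$ \cite{DWZ}.

Put $K=\ker\Lambda\subset\Z^I$ and define $K'$ likewise.
By \eqref{Eq:FZ}, the formula $\phi_*v=\sfG^Tv$ defines an isomorphism $K\to K'$ with
\[
	\phi^*(y'^{\,\phi_*v})=y^v.
\]
In particular $(\psi\circ\phi)_*=\psi_*\phi_*$.
Both $\phi$ and $\phi^{-1}$ are regular at positive real points.
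So $\phi$ restricts to a birational map from $X_1$ to $\{y'^{\,\phi_*\delta}=1\}$.

\begin{lem}\label{Lem:Kernel}
The space $K\otimes\R$ consists of the vectors $\bigl(v_0+\ell(d(j))\bigr)_{j\in I}$, where $v_0\in\R$ and $\ell\in\operatorname{Hom}(\cT,\R)$.
\end{lem}

\begin{proof}
These vectors lie in the kernel, since $\sum_j\lambda_{jk}=0$ and $\sum_j\lambda_{jk}d(j)=0$.
Two zigzag paths with independent classes cross at some edge, so the $d(j)$ generate $\cT$.
The vectors therefore form a space of dimension $|Z|-2$.
This equals $\operatorname{rank}K$ by Fact \ref{Fact:GK}.
\end{proof}

We fix a very general marked curve $(C,\nu)$ and regard the $y_k$ as rational functions on $J$.
For $j\in I'$ we define
\[
	D_j=\sum_ig_{ij}\,\Theta_i+\dv F_j(y).
\]
By \eqref{Eq:Div} and \eqref{Eq:FZ},
\begin{equation}\label{Eq:DivNew}
	\dv\phi^*y'_k=\sum_j\lambda'_{jk}\,D_j.
\end{equation}

On the universal cover $\C^g$ of $J$ we choose entire functions $\theta_i$ with divisors $\Theta_i$.
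Then $y_k=\gamma_k\prod_i\theta_i^{\lambda_{ik}}$ with nowhere vanishing entire functions $\gamma_k$.
The substitution $x_i=\theta_i$, $u_k=\gamma_k$ sends $\hat y_k$ to $y_k$.
It sends $x'_j$ to a meromorphic function $\xi_j$ with divisor $D_j$.
For mutations at quadrilateral faces this use of theta functions is due to Fock \cite{Fo}.
The next lemma extends it to all mutations.

\begin{lem}\label{Lem:Effective}
The divisors $D_j$ are pairwise distinct and effective.
In particular all entries of $\phi_*\delta$ are non-negative.
\end{lem}

\begin{proof}
Suppose that $D_j=D_k$ with $j\neq k$.
Then $\sum_i(g_{ij}-g_{ik})\Theta_i$ is principal.
The theorem of the square and Proposition \ref{Prop:Curve}(1) give
\[
	\sum_i(g_{ij}-g_{ik})=0,\qquad\sum_i(g_{ij}-g_{ik})\,d(i)=0.
\]
By Lemma \ref{Lem:Kernel}, every vector of $K'=\phi_*K$ has equal entries at $j$ and $k$.
So there is an integer vector $m$ such that $\Lambda'm$ is a non-zero multiple of $e_j-e_k$, where the $e_j$ are the unit vectors.
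By \eqref{Eq:DivNew}, the monomial $y'^{\,m}$ is constant on $\phi(J)$.

Since $\phi(J)$ is Lagrangian in a symplectic leaf, its closure is invariant under the Hamiltonian flow of $y'^{\,m}$.
The orbits of this flow are those of the non-trivial one-parameter subgroup $\Lambda'm$ of $X'$.
So $\phi(J)$ is covered by rational curves.
This is impossible, because it is birational to an abelian variety.
Hence the $D_j$ are distinct.
The case $\phi=\mathrm{id}$ shows that the $\Theta_i$ are distinct.

By the Laurent phenomenon, $\xi_j$ has no poles outside the $\Theta_k$.
Fix $k$, and let
\[
	x_k^*=x_k^{-1}(1+\hat y_k)\prod_ix_i^{[-\lambda_{ik}]_+}
\]
be the variable obtained by mutating the initial seed at $k$.
The variable $x'_j$ is a Laurent polynomial in both adjacent clusters.
By \cite[Lemma 4.1]{BFZ} it therefore lies in $\Z[u^{\pm1}][x_k,x_k^*,x_i^{\pm1}\,(i\neq k)]$.
At a general point of $\Theta_k$, the $\theta_i$ with $i\neq k$ do not vanish, and $\theta_k$ has a simple zero.
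Also $1+y_k$ vanishes there by \eqref{Eq:Div}.
So $x_k^*$ specializes to a function which is holomorphic there, and so does $x_j'$.
Thus $D_j$ is effective.
It is numerically equivalent to $(\phi_*\delta)_j\,\Theta$, which gives the last claim.
\end{proof}

From now on $Q'=Q_{\Gamma'}$ is a dimer quiver with reduced polygon, and primes refer to $\Gamma'$.
The ranks of $\Lambda$ and $\Lambda'$ agree, so $g'=g$.

\begin{prop}\label{Prop:Fiber}
Assume that $\phi_*\delta=\delta'$.
Then $\phi$ induces a birational map $\cB\dashrightarrow\cB'$ and isomorphisms $J\to J'$ between very general fibers.
Moreover
\begin{equation}\label{Eq:Sets}
	\{\phi^{-1}(\Theta'_j)\}_{j\in I'}=\{D_j\}_{j\in I'},\qquad D_j=\Theta\Bigl[\sum_ig_{ij}\,d(i)\Bigr].
\end{equation}
\end{prop}

\begin{proof}
We have $\sum_ig_{ij}=1$, so $D_j$ is linearly equivalent to the stated translate of $\Theta$.
It is effective and $h^0(\Theta)=1$, so it equals that translate.
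Thus the $D_j$ are distinct prime divisors.

Let $\xi_k^*$ be the specialization of the variable obtained by mutating the final seed at $k$.
It is holomorphic by Lemma \ref{Lem:Effective}.
The exchange relation says that $\xi_k\xi_k^*$ equals $(1+\phi^*y'_k)\prod_j\xi_j^{[-\lambda'_{jk}]_+}$ times a nowhere vanishing function.
Therefore
\begin{equation}\label{Eq:MinusOne}
	\phi^*y'_k=-1\quad\text{on }D_k.
\end{equation}

We show that the spectral curve of $\phi(L)$ does not depend on $L\in J$.
By \eqref{Eq:FZ} we have $\phi^*y'_k=\gamma'_k\prod_j\xi_j^{\lambda'_{jk}}$, where the $\gamma'_k$ are monomials in the $\gamma_i$ with product $1$.
We can thus choose monomials $\eta_e$ in the $\gamma_i$, indexed by the edges of $\Gamma'$, whose face weights are the $\gamma'_k$.
For an edge $e$ between the faces $j$ and $k$, put
\[
	\wt(e)=\frac{\eta_e}{\xi_j\,\xi_k}.
\]
These edge weights have face weights $\phi^*y'_k$.

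Let $2m_k$ be the number of edges of the face $k$.
We multiply the spectral polynomial by $\prod_k\xi_k^{m_k-1}$.
A perfect matching $\mathfrak m$ then contributes
\begin{equation}\label{Eq:Term}
	\prod_{e\in\mathfrak m}\eta_e\,\prod_k\xi_k^{\,m_k-1-|\mathfrak m\cap\partial k|}.
\end{equation}
This has a pole along $D_k$ only if $\mathfrak m$ contains every other edge of $k$, and the pole is then simple.
Such matchings are paired by the flip at $k$.
The flip preserves the homology class and multiplies the weight by $(\phi^*y'_k)^{\pm1}$.
By \eqref{Eq:MinusOne} the two poles cancel.
So every coefficient $P_a$ is entire.

Now $P_a$ is one of the terms \eqref{Eq:Term} times a non-zero rational function on $J$.
Hence its divisor descends to $J$, and it is numerically equivalent to $\Theta$ times
\[
	\sum_k(m_k-1)-2|\mathfrak m|=\#\text{edges}-\#\text{faces}-\#\text{vertices}=0.
\]
Being effective, it is zero.
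Consider the products $\prod_aP_a^{n_a}$ with $\sum n_a=0$ and $\sum n_aa=0$.
They are rational functions of the face weights, and they have no poles on $J$.
So they are constant.
Thus the spectral curve is constant modulo $(\C^*)^2$.
So is its marking, since there are only finitely many markings.

The same argument applies to $\phi^{-1}$.
We obtain a birational map of the bases and birational maps $J\dashrightarrow J'$.
A birational map of abelian varieties is an isomorphism.

No row of $\Lambda'$ vanishes, for otherwise \eqref{Eq:Div} would give $y'_j=-1$ identically on $X_1'$.
By \eqref{Eq:Div} and \eqref{Eq:DivNew}, both sets in \eqref{Eq:Sets} are therefore the set of prime components of the divisors $\dv\phi^*y'_k$.
\end{proof}

\begin{lem}\label{Lem:Shift}
Let $\psi\in\cG(Q)$ restrict to $[\tau,1,1]$ on $X_1$.
If $v_j=v_0+\ell(d(j))$, then $\psi_*v$ is obtained from $v+\ell(\tau)\delta$ by permuting the entries.
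\end{lem}

\begin{proof}
Since $\psi$ preserves $X_1$, we have $\psi_*\delta=\pm\delta$.
The sign is $+$ by Lemma \ref{Lem:Effective}.
We have $\psi^{-1}(\Theta_j)=\Theta[d(j)+\tau]$.
By \eqref{Eq:Sets} and Proposition \ref{Prop:Curve}(1), the elements $\sum_ig_{ij}d(i)$ are a permutation of the elements $d(j)+\tau$.
Finally $(\psi_*v)_j=v_0+\ell\bigl(\sum_ig_{ij}d(i)\bigr)$.
\end{proof}

\begin{prop}\label{Prop:q}
Every cluster transformation $\phi:Q_\Gamma\to Q_{\Gamma'}$ satisfies $\phi_*\delta=\delta'$, that is, $\phi^*q'=q$.
\end{prop}

\begin{proof}
Write $v=\phi_*\delta$ as $v_j=v_0+\ell(d'(j))$.
For $\tau\in\cT'$, Fact \ref{Fact:GR} provides $\psi\in\cG(Q')$ which restricts to $[\tau,1,1]$.
The vector $\psi_*v=(\psi\circ\phi)_*\delta$ is non-negative by Lemma \ref{Lem:Effective}.
By Lemma \ref{Lem:Shift}, $v+\ell(\tau)\delta'$ is thus non-negative for every $\tau$.
This forces $\ell=0$.
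So $v$ is a non-negative multiple of $\delta'$, and it is primitive.
\end{proof}

\begin{prop}\label{Prop:Faithful}
If $\phi\in\cG(Q)$ is the identity on $X_1$, then it is the identity on $X$.
\end{prop}

\begin{proof}
We set all $u_k=1$.
Let $\Phi$ be the resulting transformation $x\mapsto x'$ of positive real vectors.
The map $x\mapsto\hat y$ intertwines $\Phi$ with $\phi$.
Write $\mathbf 1=(1,\ldots,1)$ and $\Phi(\mathbf 1)=(e^{v_j})_j$, so that $v_j=\log F_j(\mathbf 1)\geq0$.
Since $\phi$ fixes $\mathbf 1\in X_1$, we have $v\in K\otimes\R$.

Let $\tilde F_i$ be the $F$-polynomials of the reversed sequence.
Applying \eqref{Eq:FZ} to that sequence at the point $\Phi(\mathbf 1)$ gives
\[
	1=\tilde F_i(\mathbf 1)\,\exp\bigl((\phi^{-1})_*v\bigr)_i.
\]
So $(\phi^{-1})_*v$ has non-positive entries.
By Lemma \ref{Lem:Shift} with $\tau=0$, it is a permutation of $v$.
Hence $v=0$, and $F_j=1$ for all $j$ by positivity.

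Now $D_j=\sum_ig_{ij}\Theta_i$ is prime and the $\Theta_i$ are distinct.
So $\sfG$ is a permutation matrix, and so is $\sfC$.
By \eqref{Eq:FZ}, $\phi$ permutes the coordinates.
As $|I|\geq3$, no two coordinates agree on $X_1$, so the permutation is trivial.
\end{proof}

\section{Proof of Theorem \ref{Thm:Main}}\label{Sec:Proof}

Let $\phi:Q_\Gamma\to Q_{\Gamma'}$ be a cluster transformation.
By Propositions \ref{Prop:Fiber} and \ref{Prop:q}, it identifies $\C(\cB')$ with $\K=\C(\cB)$ and induces an isomorphism $J\to J'$ of the generic fibers.
Applying \eqref{Eq:Sets} to the base face of $\Gamma'$, we get $\phi^{-1}(\Theta')=\Theta[\tau]$ for some $\tau\in\cT$.
So the linear part of $\phi$ is an isomorphism of principally polarized Jacobians over $\K$.

We use the Torelli theorem over an arbitrary field \cite{Se}.
It says that this linear part is $\epsilon f_*$ for a sign $\epsilon$ and a $\K$-isomorphism $f:C\to C'$.
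In the hyperelliptic case we may compose $f$ with the involution and change $\epsilon$.
No non-zero translation preserves $\Theta'$, so
\begin{equation}\label{Eq:Torelli}
	\phi(L)=f_*\,\iota_\epsilon(L+\nu(\tau)).
\end{equation}

\begin{lem}\label{Lem:Marks}
We can choose $f$ so that $f(\nu(Z))=\nu'(Z')$.
\end{lem}

\begin{proof}
The map $f$ is a bijection $C(\K)\to C'(\K)$.
If $C$ is not hyperelliptic, Proposition \ref{Prop:Curve}(2) gives the claim.
Otherwise we use \eqref{Eq:Hyp} for both curves.
Then $f$ covers a M\"obius transformation $\mu$ which maps $\{0,\infty,a_1,\ldots,a_r\}$ onto $\{0,\infty,a'_1,\ldots,a'_{r'}\}$.
So $r=r'$.
If $r=0$, all rational points are marked and we are done.

Let $r\geq1$, and put $u=w/\bar w$.
It has a simple zero at each marked point $(a_i,0)$ and a simple pole at the conjugate point.
The function $v=f^*u'$ satisfies $v\bar v=1$, and its divisor is supported on $C(\K)$.
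After multiplication by powers of the $s-a_i$, its divisor is supported on $\nu(Z)$.
By Proposition \ref{Prop:Curve}(1), $v$ is therefore a power $w^n$ times a function of $s$.
So $v^2=v/\bar v=u^n$.
Both $u$ and $v$ have a simple zero, which forces $n=\pm2$.
Composing $f$ with the involution if necessary, we obtain $f^*u'=\pm u$.
Hence
\[
	R=u+u^{-1}=\frac{h^2}{p}-2\qquad\text{satisfies}\qquad R'\circ\mu=\pm R.
\]

We now fix a general $t$ and let $H$ vary in a small open set.
Since $\phi$ maps leaves to leaves, we can represent the image curves by $(t',H')$ with $t'$ fixed and $H'$ varying in an open set.
The map $\mu$ sends a fixed set of at least three points to a fixed set, so it does not depend on $H$.

At $a_i$, the function $R$ has a simple pole whose residue is $h(a_i)^2$ divided by a constant.
This residue depends on $H$.
At $0$ there are two cases.
If $(0,0)\notin N$, then $h_0=0$ and $e=1$, so $R$ is regular.
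If $(0,0)\in N$, then $R$ is regular or has a pole with leading coefficient determined by $t$.
The same holds at $\infty$, and all of this holds for $R'$.
So $\mu$ maps $\{a_i\}$ to $\{a'_i\}$ and $\{0,\infty\}$ to itself.
All points over $0$ and $\infty$ are marked.
Over $a_i$ the marked point is the zero of $u$.
Therefore $f$ maps marked points to marked points.
\end{proof}

We define a bijection $\sigma:Z\to Z'$ by $f\circ\nu=\nu'\circ\sigma$.
By Proposition \ref{Prop:Curve}(1) we have $\sigma(M)=M'$.
Hence there is $A\in GL_2(\Z)$ with $[\sigma\alpha]=A[\alpha]$ for all $\alpha$, and $N'$ is a translate of $\det(A)A(N)$.
Conversely, suppose that $N'$ is such a translate.
Then the graph $\Gamma^{A,\det A}$ has polygon $N'$ and quiver $Q_\Gamma$, and it is related to $\Gamma'$ by elementary moves.
This proves part (2).

For part (1), let $\Gamma'=\Gamma$.
Then $\sigma\in W$, and \eqref{Eq:Torelli} says that $\phi$ restricts to $[\tau,\sigma,\epsilon]$.
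Since $\phi$ preserves the non-zero Poisson bracket of $X_1$, Proposition \ref{Prop:Lower} gives $\epsilon=\det A_\sigma$.
By the same proposition all these maps occur.
By Proposition \ref{Prop:Faithful}, restriction to $X_1$ is injective.

It remains to find the kernel of the action of $\cT\rtimes W$.
Suppose that $[\tau,\sigma,\epsilon]$ is the identity.
Then a very general curve $C$ has an automorphism $f$ with $f\circ\nu=\nu\circ\sigma^{-1}$ and $f_*L=\iota_\epsilon(L+\nu(\tau))$ for all $L$.
It acts on the Jacobian by $\epsilon$.
So $f$ is the identity if $\epsilon=1$, and the hyperelliptic involution if $\epsilon=-1$.
In both cases $f_*L=\iota_\epsilon L$, and hence $\tau=0$.
The hyperelliptic involution preserves $\nu(Z)$ exactly when $N$ is exceptional, and then $[0,\sigma_*,-1]$ is indeed the identity.
This completes the proof.\qed

\appendix

\section{Proof of Lemma \ref{Lem:Flat}}\label{App:Flat}

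Let $N\subset\R\times[-1,1]$ with $r_+\geq1$.
By Fact \ref{Fact:GK} it suffices to find minimal graphs for $N$ and $N^\flat$ with the same quiver.
In the manner of \cite{FM}, we use two opposite vertical wires on a cylinder of circumference $1$.
We stack layers of three kinds and glue the top to the bottom.
Bivalent vertices are inserted where needed to make the graph bipartite.
Each wire carries one upward and one downward zigzag strand.
We measure the horizontal displacement of a strand along its direction of travel.

\begin{itemize}
\item A \emph{twist} by $\vartheta$ rotates the wires.
It displaces the upward strands by $\vartheta$ and the downward strands by $-\vartheta$.
\item A \emph{bridge} is a horizontal edge with ends of different colors, joining the wires across one of the two gaps.
It exchanges the two upward strands if its left end is black, and the two downward strands otherwise.
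\item A \emph{ring} is a $4$-cycle around the cylinder.
The lower wires end at two opposite vertices, and the upper wires start at the other two.
If the lower vertices are white, the ring is a zigzag path of class $(1,0)$ and displaces all four strands by $-1/4$.
If they are black, the class is $(-1,0)$ and the displacement is $1/4$.
\end{itemize}

The right boundary of $N$ is either one primitive vector $(U,2)$ with $U$ odd, or two vectors $(a,1),(a',1)$ with $a+a'=U$.
We take $r_-$ rings of the first type and $r_+$ of the second.
We choose a twist which closes up the wires and makes the total displacement of the two upward strands equal to $U$.
In the second case we also insert $|a-a'|$ consecutive bridges exchanging the upward strands, alternately in the two gaps.
The two strands then have displacements $(U\pm|a-a'|)/2$, as required.
The total displacement of the downward strands is forced, since the zigzag classes sum to zero.
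We insert bridges for them in the same way.

The resulting graph has the zigzag classes of $N$.
In the plane, two upward strands move monotonically relative to each other and meet at most once.
The same holds for two downward strands.
An upward and a downward strand meet only in opposite orders.
A lifted ring meets each vertical strand once and meets no other ring.
So the graph is minimal.

We now replace each ring of class $(-1,0)$ by a ring of class $(1,0)$ followed by a twist by $-1/2$.
Each replacement changes the displacement of the upward strands by $-1$ and leaves that of the downward strands unchanged.
So the new graph has polygon $N^\flat$, and it is minimal for the same reasons.

To compare the quivers, we split each arrow into two halves and assign them to the two ends of the edge it crosses.
A bivalent vertex contributes nothing.
At a ring, the half-arrows across the two lower wires cancel, and so do those across the two upper wires.
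What remains is an oriented $4$-cycle which alternates between the two faces below and the two faces above.
Changing the type of the ring reverses this cycle.
The half twist exchanges the two upper faces and so reverses it again.
Hence the quiver is unchanged.\qed

\section{Proof of Proposition \ref{Prop:Curve}}\label{App:Curve}

We fix a general $t$ and write $P_H=P_\partial+\sum_aH_a\chi^a$, where $a$ runs over the interior lattice points.
Let $C_H\subset(\C^*)^2$ be the curve $P_H=0$.
It is reduced and irreducible for \emph{every} $H$.
Indeed, for any Laurent polynomial the product of the roots of all side polynomials is $\pm1$, because the ratios of the vertex coefficients telescope.
A factorization of $P_H$ into non-units would therefore give $\prod_{\alpha\in Z_1}t_\alpha=\pm1$ for a non-empty proper subset $Z_1\subset Z$.
This fails for general $t$.

Solving for one $H_a$, we see that the total space $\mathcal C$ of the family $\{C_H\}$ is isomorphic to $\C^{g-1}\times(\C^*)^2$.
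So its coordinate ring is factorial, and the units are constant multiples of monomials in $s,w$.

\smallskip
(1) Let $\nu(D)$ be the divisor of a function $v$ on the generic curve.
No component of the divisor of $v$ on $\mathcal C$ dominates $\C^g$.
All fibers are reduced and irreducible, so this divisor is pulled back from $\C^g$.
Hence $v$ is a function of $H$ times a monomial, and $D\in M$.
The converse is clear.

\smallskip
(2) The listed points are rational.
Any rational point outside $\nu(Z)$ gives a rational map $\zeta:\C^g\dashrightarrow(\C^*)^2$ with $\zeta(H)\in C_H$.
Its graph is a prime divisor of $\mathcal C$, so it has an equation $v=0$.
On the completed general fiber,
\[
	\dv v=\zeta(H)+\sum_\alpha n_\alpha\,\nu(\alpha).
\]

We first show that $\zeta^*\omega=0$ for $\omega=d\log s\wedge d\log w$, following Mumford's argument for zero-cycles \cite{Mum}.
Near $\nu(\alpha)$, take monomial coordinates $(s_1,s_2)$ with $s_2=\chi^{[\alpha]}$ and with $s_1$ a local parameter of the curve.
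On the family we have $s_2=t_\alpha+s_1\varphi(H,s_1)$ with $\varphi$ holomorphic, so
\[
	\omega=\pm\frac{ds_1\wedge d\varphi}{s_2}.
\]
Thus $\omega$ is regular along the section $\nu(\alpha)$, and its pull-back to that section is zero.

Restrict the family to a general plane in $\C^g$ with coordinates $H_1,H_2$.
Write $d\log v\wedge\omega=\varpi\wedge dH_1\wedge dH_2$, where $\varpi$ is a meromorphic $1$-form on the fibers.
Its poles lie on the sections occurring in $\dv v$.
The residue at such a section is its multiplicity times the pull-back of $\omega$, divided by $dH_1\wedge dH_2$.
The residue theorem gives $\zeta^*\omega=0$.

So the image of $\zeta$ has dimension at most one.
It is not a point, because the $C_H$ have no common point.
Let $Y\subset(\C^*)^2$ be its closure, an irreducible curve.
The part of $\mathcal C$ lying over $Y$ is isomorphic to $\C^{g-1}\times Y$.
It is irreducible of dimension $g$, so it is the closure of the graph of $\zeta$.
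Hence a general $C_H$ meets $Y$ in exactly one point.

Let $V$ be the span of the restrictions of $P_\partial$ and of the interior monomials to $Y$.
It defines a linear system on the smooth completion of $Y$, with no base point over the torus.
By Bertini's theorem its moving part has degree one.
So $\dim V=2$, and every non-constant ratio of elements of $V$ has degree one.

Suppose that $\chi^{a-a'}$ is non-constant on $Y$ for two interior points $a,a'$.
Then $\chi^a$ and $\chi^{a'}$ span $V$, so some $P_H$ vanishes on $Y$.
By irreducibility $Y=C_H$.
The degree of a non-trivial monomial on $C_H$ is at least a lattice width of $N$, which is at least $2$.
This is a contradiction.

So every $\chi^{a-a'}$ is constant on $Y$, and the interior points are collinear.
Thus $N$ is hyperelliptic and $Y=\{s=s_0\}$ in the notation of \eqref{Eq:Hyp}.
The equation $w+h(s_0)+p(s_0)/w=0$ has exactly one non-zero root for general $H$ only if $p(s_0)=0$.
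Therefore $s_0=a_i$ for some $i$, and $\zeta$ is the conjugate of the marked point $(a_i,0)$.\qed

\end{document}
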